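\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}[lemma]{Conjecture}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\one}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}

\title{A Factorial Range for the Brown--Erd\H{o}s--S\'os Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Write $f(n,v,e)$ for the largest size of an $n$-vertex $3$-uniform hypergraph in which no $e$ edges span at most $v$ vertices, and let $d(e)$ be the least $d$ with $f(n,e+d,e)=o(n^2)$. The Brown--Erd\H{o}s--S\'os conjecture predicts that $d(e)=3$ for all $e\geq 3$. The best asymptotic bound so far, due to Conlon, Gishboliner, Levanzov and Shapira, is $d(e)\leq(6+o(1))\log e/\log\log e$. We prove that $f(n,e+d,e)=o(n^2)$ whenever $d\geq4$ and $3\leq e\leq 5d!/12$. In particular,
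$$
d(e)\leq(1+o(1))\log e/\log\log e .
$$
Our bound also improves that of S\'ark\"ozy and Selkow for every $e\geq16$.
\end{abstract}

\section{Introduction}\label{sec:intro}

How many edges can a hypergraph have if none of its small subgraphs is dense? Many central questions of extremal combinatorics are of this form. We refer to $r$-uniform hypergraphs as \emph{$r$-graphs}, and call a hypergraph with $e$ edges and at most $v$ vertices a \emph{$(v,e)$-configuration}. Let $f_r(n,v,e)$ be the maximum number of edges in an $n$-vertex $r$-graph without a $(v,e)$-configuration. Brown, Erd\H{o}s and S\'os \cite{BES1,BES2} began the systematic study of this function in 1973. They showed that $f_3(n,e+2,e)=\Theta(n^2)$, and the conjecture that bears their names says that one more vertex changes the order of growth.

\begin{conjecture}[Brown--Erd\H{o}s--S\'os Conjecture]\label{conj:BES}
If $e\geq3$, then $f_3(n,e+3,e)=o(n^2)$.
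\end{conjecture}

The only known case is $e=3$, the $(6,3)$-theorem of Ruzsa and Szemer\'edi \cite{RS}, which already implies Roth's theorem. Attention has therefore turned to bounding $d(e)$, the least $d$ for which $f_3(n,e+d,e)=o(n^2)$. S\'ark\"ozy and Selkow \cite{SS} proved that
\begin{equation}\label{eq:SS}
d(e)\leq 2+\lfloor\log_2 e\rfloor ,
\end{equation}
and Solymosi and Solymosi \cite{Sol} used the removal lemma for $3$-graphs to show that $d(10)\leq4$. By applying the removal lemma in all uniformities, Conlon, Gishboliner, Levanzov and Shapira \cite{CGLS} obtained
\begin{equation}\label{eq:CGLS}
d(e)\leq\lceil 26\log e/\log\log e\rceil ,
\end{equation}
and they remarked that their proof allows $6+o(1)$ in place of $26$. To our knowledge this has remained the best asymptotic bound. Later work has gone in other directions. Janzer, Methuku, Milojevi\'c and Sudakov \cite{JMMS} proved a power saving, $f_3(n,e+\lfloor\log_2e\rfloor+38,e)=O(n^{2-\varepsilon})$ for some $\varepsilon=\varepsilon(e)>0$. Shapira and Tyomkyn \cite{ShT} showed that $d(e)=O(1)$ would follow from a Tur\'an-type conjecture for graphs. Santos and Tyomkyn \cite{SaT} found $(e+3,e)$-configurations in linear $3$-graphs of linear density above $4/5$.

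Our main result is the following.

\begin{theorem}\label{thm:main}
For every $d\geq4$ and every $3\leq e\leq 5d!/12$,
$$
f_3(n,e+d,e)=o(n^2).
$$
Consequently, $d(e)\leq(1+o(1))\log e/\log\log e$ as $e\to\infty$.
\end{theorem}

The second statement follows from the first because $\log d!=(1+o(1))d\log d$. We do not improve the order of magnitude in \eqref{eq:CGLS}. What we gain is the leading constant, which drops from $6$ to $1$, and an exact range that is effective for small $e$. Indeed, \eqref{eq:CGLS} is better than \eqref{eq:SS} only once $\log e$ exceeds roughly $2^{26}$, whereas Theorem \ref{thm:main} is better than \eqref{eq:SS} for all $e\geq16$. The table gives the largest $e$ covered for the first few values of $d$.
$$
\begin{array}{l|ccccc}
d & 4&5&6&7&8\\ \hline
\text{by \eqref{eq:SS}} & 7&15&31&63&127\\
\text{by Theorem \ref{thm:main}} & 10&50&300&2100&16800
\end{array}
$$
The number $5d!/12$ is the size of the configuration with $v-e=d$ that is built in \cite{CGLS} by iterating the removal lemma. The losses in \eqref{eq:CGLS} arise in passing from these special sizes to a prescribed $e$, and Theorem \ref{thm:main} shows that this can be done at no cost.

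Conjecture \ref{conj:BES} has a version for $r$-graphs, namely $f_r(n,(r-k)e+k+1,e)=o(n^k)$ for $2\leq k<r$ and $e\geq3$. By \cite[Proposition 1.2]{CGLS}, for all such $k,r,e$ and all $s\geq1$ we have $f_r(n,(r-k)e+k+s,e)=O(n^{k-2})\cdot f_3(n,e+2+s,e)$. Taking $s=d-2$ gives the following.

\begin{corollary}\label{cor:general}
For every $2\leq k<r$, $d\geq4$ and $3\leq e\leq5d!/12$,
$$
f_r\big(n,(r-k)e+k+d-2,e\big)=o(n^k).
$$
\end{corollary}

As for lower bounds, $f_3(n,e+3,e)\geq n^{2-o(1)}$ is now known for $3\leq e\leq11$, by work of Ruzsa and Szemer\'edi \cite{RS}, Ge and Shangguan \cite{GS}, and Kong, Shangguan and Wang \cite{KSW}. We add an observation on counting. A $3$-graph is \emph{linear} if no two of its edges share two vertices. Our proof starts from the fact that a linear $3$-graph with $\Omega(n^2)$ edges contains $\Omega(n^3)$ $(6,3)$-configurations. One might hope to start from $(7,4)$-configurations instead, but the corresponding statement is false.

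\begin{proposition}\label{prop:74}
For infinitely many $n$, there is a linear $3$-graph with $n$ vertices and $n^2/576$ edges in which only $O(n^3/\log n)$ sets of four edges span at most seven vertices.
\end{proposition}

Section \ref{sec:overview} outlines the argument, states two key lemmas, and deduces Theorem \ref{thm:main} from them. It also contains the proof of Proposition \ref{prop:74}. The two lemmas are proved in Sections \ref{sec:doubling} and \ref{sec:family}, and Section \ref{sec:ramsey} gives an application to a generalized Ramsey problem. Logarithms without a base are natural.

\section{Proof Overview and Proof of Theorem \ref{thm:main}}\label{sec:overview}

\subsection{Proof overview and the key lemmas}

Apart from the sunflower lemma of Erd\H{o}s and Rado, the only tool needed for Theorem \ref{thm:main} is the following.

\begin{theorem}[Hypergraph removal lemma \cite{Gowers,NRS,RSk1,RSk2}]\label{thm:removal}
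Given $k\geq2$ and $\varepsilon>0$, there is $\eta>0$ such that every $n$-vertex $k$-graph with at least $\varepsilon n^k$ pairwise edge-disjoint $(k+1)$-cliques has at least $\eta n^{k+1}$ $(k+1)$-cliques.
\end{theorem}

As in \cite{CGLS}, the \emph{difference} of a $3$-graph $F$ is $\Delta(F)=v(F)-e(F)$. For $U\subseteq V(F)$ we put $\Delta(U)=|U|-e(U)$, where $e(U)$ is the number of edges inside $U$. An \emph{embedding} of $F$ into $H$ is an injection $V(F)\to V(H)$ that takes edges to edges.

The basic step of \cite{CGLS} starts with $\Omega(n^k)$ copies of a suitable $3$-graph $F$ of difference $k$. Theorem \ref{thm:removal} is used to glue $k+1$ of them together, producing $\Omega(n^{k+1})$ copies of a $3$-graph of difference $k+1$. This step can fail only if many copies of $F$ overlap in the following way; the terminology is from \cite{JMMS}.

\begin{definition}
A \emph{$t$-sunflower of $F$} in $H$ consists of embeddings $\varphi_1,\dots,\varphi_t$ of $F$ into $H$ and a set $U\subsetneq V(F)$ with $\Delta(U)\geq\Delta(F)$ such that, for $i\neq j$, we have $\varphi_i(u)=\varphi_j(w)$ if and only if $u=w\in U$.
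\end{definition}

The union of some of the copies in a sunflower has difference at most $\Delta(F)$. So both outcomes give large configurations of small difference, but in neither case do we control the number of edges. In \cite{CGLS} this is handled by stopping the process at about $\sqrt e$ edges, continuing with a second family that grows more slowly, and taking unions of several configurations. Each union adds up the differences of its parts.

We deal with the two outcomes separately. A sunflower yields an arithmetic progression of sizes in which each term is at most twice the previous one. Moreover, a sunflower arises only when the process stops early, so we have one unit of difference to spare. Our first key lemma says that one unit is enough to reach every size between $m$ and $2m$. It is a variant of the doubling step behind \eqref{eq:SS}, in which the extra vertex is chosen in advance. As a result, it applies to an arbitrary configuration, and needs only a single copy of it.

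\begin{lemma}\label{lem:doubling}
For every $\varepsilon>0$ there are $\eta>0$ and $n_0$ such that every linear $3$-graph $H$ with $n\geq n_0$ vertices and at least $\varepsilon n^2$ edges has a spanning subgraph $H'$, with at least $\eta n^2$ edges, that has the following property. For all $m\geq1$ and $k$, if $H'$ contains an $(m+k,m)$-configuration, then $H$ contains an $(e+k+1,e)$-configuration for every $m\leq e\leq2m$.
\end{lemma}

If the process runs to the end, there is no difference to spare, and we must find a subgraph of the right size inside the final configuration. Here we change the set along which copies are glued. In \cite{CGLS} this set contains a private vertex of each of the $k+1$ copies from the previous step, so none of these copies can be discarded. We show that private vertices from three copies suffice. We also choose the first gluing set so that it avoids a vertex of degree one. The first change lets us discard whole copies at every level, and the second lets us adjust the size one edge at a time. (Vertices of degree one serve the same purpose in \cite{JMMS}.) This leads to Item 1 of our second key lemma. Item 2 is the dichotomy of \cite{CGLS}, which we prove for the new family.

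\begin{lemma}\label{lem:family}
There are $3$-graphs $F_3\subseteq F_4\subseteq F_5\subseteq\cdots$ with $\Delta(F_k)=k$ for $k\geq3$, $e(F_3)=3$, and $e(F_k)=5k!/12$ for $k\geq4$, that have the following properties.
\begin{enumerate}
\item If $k\geq4$ and $2e(F_{k-1})<e\leq e(F_k)$, then $F_k$ contains an $(e+k,e)$-configuration.
\item For all $k\geq3$, $t\geq2$ and $\varepsilon>0$ there are $\eta>0$ and $n_0$ such that every linear $3$-graph with $n\geq n_0$ vertices and at least $\varepsilon n^2$ edges contains a $t$-sunflower of $F_j$ for some $3\leq j\leq k-1$, or admits at least $\eta n^k$ embeddings of $F_k$.
\end{enumerate}
\end{lemma}

\subsection{Deriving Theorem \ref{thm:main} from Lemmas \ref{lem:doubling} and \ref{lem:family}}

The case $e=3$ follows from the $(6,3)$-theorem, so let $e\geq4$. It is enough to treat the least $d\geq4$ with $e\leq5d!/12$, for which
$$
e(F_{d-1})<e\leq e(F_d).
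$$
Fix $\varepsilon>0$, let $n$ be large, and consider an $n$-vertex $3$-graph with at least $\varepsilon n^2$ edges. If some pair of vertices lies in $e$ edges, these edges form an $(e+2,e)$-configuration and we are done. Otherwise each edge shares two vertices with fewer than $3e$ other edges, and a greedy choice gives a linear subgraph $H$ with at least $\varepsilon n^2/(3e)$ edges. Let $H'\subseteq H$ be given by Lemma \ref{lem:doubling}, and apply Item 2 of Lemma \ref{lem:family} to $H'$ with $k=d$ and $t=e$.

Suppose first that $H'$ contains an $e$-sunflower of $F_j$, where $j\leq d-1$. Let $U$ be the associated set and put $p=e(F_j)-e(U)$. Since $\Delta(U)\geq\Delta(F_j)$ and $U\neq V(F_j)$, we have
$$
1\leq v(F_j)-|U|\leq p\leq e(F_j).
$$
The union of the first $i$ copies has $m_i:=e(F_j)+(i-1)p$ edges and $v(F_j)+(i-1)(v(F_j)-|U|)\leq m_i+j$ vertices. As $m_1<e<m_e$, there is $1\leq i<e$ with $m_i\leq e<m_i+p\leq2m_i$. By the choice of $H'$, the $3$-graph $H$ contains an $(e+j+1,e)$-configuration, and $j+1\leq d$.

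Suppose now that $H'$ contains $F_d$. If $e>2e(F_{d-1})$, we are done by Item 1 of Lemma \ref{lem:family}. Otherwise $m:=e(F_{d-1})$ satisfies $m<e\leq2m$, and $H'$ contains the $(m+d-1,m)$-configuration $F_{d-1}$. Again the choice of $H'$ gives an $(e+d,e)$-configuration in $H$. \qed

\subsection{Proof of Proposition \ref{prop:74}}

The construction was suggested by protocols for testing equality with a catalytic memory; see \cite{PSW} for this model. It is not used elsewhere in the paper.

Let $m\geq2$, and let $X$ be the set of pairs $(x,a)$ with $x\in\mathbb Z_m$ and $a:\mathbb Z_m\to\mathbb F_2$. Define a $3$-partite $3$-graph $L$ on three copies of $X$ by making $(x,a),(y,b),(z,c)$ an edge if
\begin{equation}\label{eq:L}
x+y+z=0,\qquad a(y)=b(z)=0,\qquad c(y+t)=a(y+t)+b(z-t)+\one_{t=0}\ \text{ for all }t\in\mathbb Z_m .
\end{equation}
Any two vertices of an edge determine the third, so $L$ is linear, and $e(L)=|X|^2/4$. Note that every edge satisfies $c(y)=1$.

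In a $3$-partite $3$-graph, call two (possibly equal) edges $uvw$ and $uv'w'$ \emph{crossing at $u$} if $v,v'$ are in the same class and each of the pairs $vw'$ and $v'w$ lies in an edge. Suppose that two edges of $L$ cross at a vertex $(x,a)$ of the first class, and that their other vertices are $(y,b),(z,c)$ and $(y',b'),(z',c')$. Then $y'=y+t$ and $z'=z-t$ for some $t$. The second edge gives $a(y')=0$, and the two covered pairs give $b(z')=0$ and $c(y')=1$. The last equation in \eqref{eq:L} now forces $t=0$, that is, $y=y'$.

Let $L_1,L_2,L_3$ be obtained by rotating the classes of $L$, so that the first class of $L$ is the $i$th class of $L_i$. Let $H$ have three classes, each a copy of $X^3$, where a triple is an edge if its $i$th coordinates form an edge of $L_i$ for each $i$. With $N=|X|^3$, the $3$-graph $H$ is linear and has $n=3N$ vertices and $N^2/64=n^2/576$ edges. A crossing pair of $H$ is determined by $u,v,v'$. If $u$ is in the $i$th class, the pair projects to a crossing pair of $L_i$, so by the previous paragraph there are at most $N^3/m$ choices for $u,v,v'$. Thus $H$ has $O(n^3/m)=O(n^3/\log n)$ crossing pairs.

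Finally, take four edges of $H$ spanning at most seven vertices. Either they span at most six vertices or some vertex has degree one, so three of them span at most six. By linearity, these three span exactly six vertices and meet pairwise in three distinct vertices. The fourth edge contains two of the six vertices, and so meets two of the three edges away from their common vertex $u$. These two edges cross at $u$, and the remaining two edges are the ones covering the pairs $vw'$ and $v'w$. Hence the four edges are determined by a crossing pair. \qed

\section{Proof of Lemma \ref{lem:doubling}}\label{sec:doubling}

Let $F_3$ be the $3$-graph with vertices $r_1,r_2,c_1,c_2,\alpha,\gamma$ and edges
$$
\{r_1,c_1,\alpha\},\qquad\{r_1,c_2,\gamma\},\qquad\{r_2,c_2,\alpha\}.
$$
We call a copy of $F_3$ a \emph{triangle}. The next claim is the well-known counting form of the $(6,3)$-theorem.

\begin{claim}\label{claim:triangles}
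For every $\varepsilon>0$ there is $\eta>0$ such that, for large $n$, every linear $n$-vertex $3$-graph $H$ with at least $\varepsilon n^2$ edges admits at least $\eta n^3$ embeddings of $F_3$.
\end{claim}

\begin{proof}
Join two vertices if they lie in an edge of $H$. The edges of $H$ give edge-disjoint $3$-cliques in this graph, so by Theorem \ref{thm:removal} it has $\Omega(n^3)$ $3$-cliques. At most $n^2$ of them are edges of $H$. For any other $3$-clique, its three pairs lie in three different edges of $H$, whose third vertices are distinct by linearity. This gives an embedding of $F_3$ that maps $\{r_1,c_2,\alpha\}$ onto the clique.
\end{proof}

Call a family $\cF$ of embeddings of a $3$-graph $F$ into $H$ \emph{partite} if $\varphi(u)=\psi(w)$ implies $u=w$ for all $\varphi,\psi\in\cF$. Every family has a partite subfamily containing at least a $v(F)^{-v(F)}$ fraction of its members. To see this, give each vertex of $H$ an independent uniformly random label from $V(F)$, and keep those $\varphi$ for which $\varphi(u)$ has label $u$ for all $u$.

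\begin{proof}[Proof of Lemma \ref{lem:doubling}]
By Claim \ref{claim:triangles} and averaging, there are a vertex $x$ and a partite family $\cF$ of $\Omega(n^2)$ embeddings of $F_3$ into $H$ such that $\varphi(\gamma)=x$ for all $\varphi\in\cF$. For $\varphi\in\cF$, put
$$
f_\varphi=\varphi(\{r_1,c_1,\alpha\}),\qquad g_\varphi=\varphi(\{r_1,c_2,\gamma\}),\qquad h_\varphi=\varphi(\{r_2,c_2,\alpha\}).
$$
As $\cF$ is partite, no edge is of two of these three types.

The edge $f_\varphi$ determines $\varphi\in\cF$. Indeed, it determines $\varphi(r_1)$, $\varphi(c_1)$ and $\varphi(\alpha)$. Then $\varphi(c_2)$ is the third vertex of the unique edge through $x$ and $\varphi(r_1)$, and $\varphi(r_2)$ is the third vertex of the unique edge through $\varphi(c_2)$ and $\varphi(\alpha)$. In the same way, $h_\varphi$ determines $\varphi$. Let $H'$ have edge set $\{f_\varphi:\varphi\in\cF\}$, so that $e(H')=|\cF|=\Omega(n^2)$.

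Let $G\subseteq H'$ be an $(m+k,m)$-configuration with edges $f_{\varphi_1},\dots,f_{\varphi_m}$. Add the vertex $x$ to $G$, which leaves the difference at most $k+1$. Then go through the list
$$
g_{\varphi_1},\ h_{\varphi_1},\ g_{\varphi_2},\ h_{\varphi_2},\ \dots,\ g_{\varphi_m},\ h_{\varphi_m},
$$
adding each edge that is not yet present. When $g_{\varphi_i}$ is reached, its vertices $x$ and $\varphi_i(r_1)$ are present. When $h_{\varphi_i}$ is reached, its vertices $\varphi_i(\alpha)$ and $\varphi_i(c_2)$ are present. So each new edge brings at most one new vertex, and the difference never exceeds $k+1$. The edges $h_{\varphi_i}$ are distinct and do not belong to $G$, so at least $m$ edges are added. For $m\leq e\leq2m$, we stop when there are exactly $e$ edges.
\end{proof}

\section{Proof of Lemma \ref{lem:family}}\label{sec:family}

We define the $3$-graphs $F_k$ in Section \ref{subsec:construction}, and prove the two items of the lemma in Sections \ref{subsec:sizes} and \ref{subsec:embedding}.

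\subsection{The construction}\label{subsec:construction}

\begin{definition}
Let $F$ be a $3$-graph with $\Delta(F)=k\geq3$. A \emph{frame} of $F$ is a set $A$ of $k+1$ vertices such that every $U\subseteq V(F)$ satisfies
\begin{equation}\label{eq:frame}
\Delta(U)\geq\min\big\{k,\ |U\cap A|+\one_{U\not\subseteq A}\big\}.
\end{equation}
\end{definition}

Taking $U$ to be a triple in $A$ shows that a frame contains no edge. The $3$-graphs that have a frame are exactly those called \emph{nice} in \cite{CGLS}.

We defined $F_3$ in Section \ref{sec:doubling}. Let $F_4$ be the $(14,10)$-configuration of Solymosi and Solymosi \cite{Sol}, which we display as a partial Latin square:
$$
\begin{array}{c|ccccc}
 &c_1&c_2&c_3&c_4&c_5\\ \hline
r_1&\alpha&\gamma&\beta&\cdot&\cdot\\
r_2&\cdot&\alpha&\cdot&\cdot&\delta\\
r_3&\cdot&\cdot&\alpha&\cdot&\cdot\\
r_4&\cdot&\beta&\cdot&\alpha&\cdot\\
r_5&\delta&\cdot&\cdot&\cdot&\beta
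\end{array}
$$
The vertices are the five rows, the five columns and the four symbols. Each filled cell is an edge, consisting of its row, column and symbol, and we write $ij$ for the cell in row $r_i$ and column $c_j$. Thus $F_4$ is linear, and the cells $11,12,22$ form $F_3$. The frame used in \cite{CGLS} contains all three vertices of degree one. We need a frame that avoids $r_3$.

\begin{claim}\label{claim:base}
The set $A_4=\{\gamma,r_2,r_5,c_3,c_4\}$ is a frame of $F_4$.
\end{claim}

\begin{proof}
A triangle in $F_4$ consists of two cells $ij$ and $i'j'$ with the same symbol, together with a filled cell $ij'$. The table shows that there are five triangles:
$$
\{11,22,12\},\quad\{11,33,13\},\quad\{22,44,42\},\quad\{13,42,12\},\quad\{25,51,55\}.
$$
Their vertex sets meet $A_4$ in $\{\gamma,r_2\}$, $\{c_3\}$, $\{r_2,c_4\}$, $\{\gamma,c_3\}$ and $\{r_2,r_5\}$, respectively. No two of the triangles share two edges, and no edge contains two vertices of $A_4$.

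For a set $S$ of edges, let $V(S)$ be their union and put $\Delta(S)=|V(S)|-|S|$. By linearity, if $|S|\in\{2,3\}$ then $\Delta(S)\geq3$, and three edges attain this bound only if they form a triangle. We show that $\Delta(S)\geq4$ whenever $|S|\geq4$. Order the edges as
$$
12,\ 33,\ 44,\ 13,\ 42,\ 55,\ 51,\ 25,\ 11,\ 22 .
$$
Each edge has a vertex lying in no later edge, namely $\gamma,r_3,c_4,c_3,r_4,\beta,r_5,c_5,r_1,r_2$, respectively. So deleting the first edge of $S$ does not increase $\Delta(S)$. If $|S|\geq4$ and $\Delta(S)\leq3$, then the last three edges of $S$ form a triangle $T$, and the edge $f$ of $S$ just before them contains two vertices $u,w$ of $T$. Take edges $g\ni u$ and $h\ni w$ of $T$. By linearity $w\notin g$ and $u\notin h$, so $f,g,h$ form a triangle sharing two edges with $T$, a contradiction.

It follows that every non-empty $S$ satisfies
$$
\Delta(S)\geq\min\{4,\ |V(S)\cap A_4|+1\}.
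$$
Indeed, a single edge has difference $2$ and at most one vertex in $A_4$. Two edges, or a triangle, have difference at least $3$ and at most two vertices in $A_4$. In all other cases $\Delta(S)\geq4$.

Now let $U\subseteq V(F_4)$. If $U$ spans no edge, then $\Delta(U)=|U|$ and \eqref{eq:frame} is clear. Otherwise, apply the last inequality to the set $S$ of edges inside $U$. Each vertex of $U\setminus V(S)$ adds $1$ to the difference and at most $1$ to $|U\cap A_4|$, so \eqref{eq:frame} follows.
\end{proof}

Suppose that $k\geq4$ and that $F_k$ has been defined, together with a frame $A_k=\{a_1,\dots,a_{k+1}\}$ labelled arbitrarily. We obtain $F_{k+1}$ by the gluing operation of \cite{CGLS}. Take sets $X=\{x_1,\dots,x_{k+1}\}$ and $X'=\{x'_1,\dots,x'_{k+1}\}$ of new vertices. For each $1\leq i\leq k+1$, add a copy $F^i$ of $F_k$ in which $a_i$ is represented by $x'_i$, each $a_j$ with $j\neq i$ is represented by $x_j$, and all remaining vertices belong to $F^i$ alone. Thus $F^i$ has the frame $A^i=(X\setminus\{x_i\})\cup\{x'_i\}$.

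The copies are edge-disjoint because a frame contains no edge, and each copy has $v(F_k)-k=e(F_k)$ vertices outside $X$. Hence $e(F_{k+1})=(k+1)e(F_k)$ and $\Delta(F_{k+1})=|X|=k+1$. Since $e(F_4)=10$, this gives the parameters stated in Lemma \ref{lem:family}, and $F^1$ is a copy of $F_k$ in $F_{k+1}$. To continue the construction, we put
$$
A_{k+1}=\{x'_1,x'_2,x'_3\}\cup\{x_1,\dots,x_{k-1}\}.
$$

\begin{claim}\label{claim:frame}
The set $A_{k+1}$ is a frame of $F_{k+1}$.
\end{claim}

\begin{proof}
We have $|A_{k+1}|=k+2$. Moreover,
\begin{equation}\label{eq:few}
|V(F^i)\cap A_{k+1}|\leq k-1\qquad\text{for all }i,
\end{equation}
because if $F^i$ contains one of $x'_1,x'_2,x'_3$, then $i\leq3\leq k-1$ and $F^i$ misses $x_i\in A_{k+1}$.

Fix $U\subseteq V(F_{k+1})$ and let $m=|U\cap A_{k+1}|+\one_{U\not\subseteq A_{k+1}}$. We must show that $\Delta(U)\geq\min\{k+1,m\}$. Put
$$
U_i=U\cap V(F^i),\qquad g_i=\Delta(U_i)-|U_i\cap X|,\qquad h_i=\one_{x'_i\in U}+\one_{U_i\not\subseteq A^i}.
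$$
The copies are edge-disjoint and meet only in $X$, so
\begin{equation}\label{eq:sum}
\Delta(U)=|U\cap X|+\sum_{i=1}^{k+1}g_i .
\end{equation}
Applying \eqref{eq:frame} in $F^i$ gives
\begin{equation}\label{eq:local}
\Delta(U_i)\geq\min\{k,\ |U_i\cap X|+h_i\}.
\end{equation}
In particular $g_i\geq0$, as $|U_i\cap X|\leq k$.

If $g_i\geq h_i$ for all $i$, then \eqref{eq:sum} gives
$$
\Delta(U)\geq|U\cap(X\cup X')|+\one_{U\not\subseteq X\cup X'}\geq m,
$$
where the second inequality holds because $A_{k+1}\subseteq X\cup X'$.

Otherwise, fix $i$ with $g_i<h_i$. Then $\Delta(U_i)\geq k$ by \eqref{eq:local}, and \eqref{eq:sum} becomes
$$
\Delta(U)=\Delta(U_i)+\one_{x_i\in U}+\sum_{j\neq i}g_j\geq k .
$$
We are done if $\Delta(U)\geq k+1$, so we may assume that $x_i\notin U$ and that $g_j=0$ for all $j\neq i$. For each such $j$, the set $U_j$ misses both $x_i$ and $x_j$, so $\Delta(U_j)=|U_j\cap X|\leq k-1$. By \eqref{eq:local} this forces $h_j=0$, that is, $U_j\subseteq X$. Hence $U\subseteq V(F^i)$, and \eqref{eq:few} gives $m\leq k\leq\Delta(U)$.
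\end{proof}

\subsection{Proof of Item 1}\label{subsec:sizes}

We will repeatedly use the following way of assembling subgraphs of $F_{k+1}$, where $k\geq4$.
\begin{itemize}
\item[$(*)$] Let $I\subseteq\{1,\dots,k+1\}$. For each $i\in I$, let $G^i$ be a subgraph of $F^i$ that contains $X\setminus\{x_i\}$ and has difference at most $k$. Then the union of $X$ and these subgraphs has $\sum_{i\in I}e(G^i)$ edges and difference at most $k+1$.
\end{itemize}
This holds because the $G^i$ are edge-disjoint, and $G^i$ has at most $e(G^i)$ vertices outside $X$.

\paragraph{The case $k=4$.} We need $7\leq e\leq10$. Delete the degree-one vertices $r_3,c_4,\gamma$ of $F_4$ one at a time.

\paragraph{The case $k=5$.} We need $21\leq e\leq50$, and we apply $(*)$ to the five copies of $F_4$ in $F_5$. Since $r_3\notin A_4$, each copy can contribute $9$ or $10$ edges. Two of the copies offer more choice.

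In the copy where $x'_i$ represents $c_4$, we may delete $r_3$, $c_4$ and $r_4$ in turn, losing one edge each time. So this copy can contribute $7,8,9$ or $10$ edges. In the copy where $x'_i$ represents $r_5$, we may delete the three vertices $r_5,c_5,\delta$, which removes only the edges $25,51,55$. We may then delete $r_3$ and $c_1$, losing one edge each time. So this copy can contribute $5,6,7,9$ or $10$ edges.

Together these two copies give every total from $12$ to $20$. Adding one, two or three further copies gives every total in $[21,30]$, $[30,40]$ or $[39,50]$, respectively.

\paragraph{The case $k\geq6$.} Here we use the next claim, in which $N$ is the number of copies of $F_4$ that we keep.

\begin{claim}\label{claim:sizes}
Let $k\geq4$, and let $N$ and $e$ be integers with $3^{k-4}\leq N\leq k!/24$ and $9N\leq e\leq10N$. Then $F_k$ has a subgraph that contains $A_k$, has exactly $e$ edges, and has difference at most $k$.
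\end{claim}

\begin{proof}
For $k=4$ we have $N=1$, and we take $F_4-r_3$ or $F_4$. Assume that the claim holds for $k$, put $L=3^{k-4}$ and $M=k!/24$, and let $3L\leq N\leq(k+1)M$.

For every $s\geq3$ we have $(s+1)L\leq sM+1$. Indeed, $L=M=1$ if $k=4$, and $M\geq5L/3$ if $k\geq5$. So the intervals $[sL,sM]$ with $3\leq s\leq k+1$ cover all integers from $3L$ to $(k+1)M$. For some such $s$ we can therefore write $N=N_1+\dots+N_s$ with integers $L\leq N_i\leq M$. Given $9N\leq e\leq10N$, write $e=e_1+\dots+e_s$ with integers $9N_i\leq e_i\leq10N_i$.

For $1\leq i\leq s$, the induction hypothesis gives a subgraph $G^i\subseteq F^i$ that contains $A^i$, has $e_i$ edges, and has difference at most $k$. By $(*)$, their union with $X$ has $e$ edges and difference at most $k+1$. As $s\geq3$, it contains $x'_1,x'_2,x'_3$, and hence all of $A_{k+1}$.
\end{proof}

Now let $k\geq6$ and $2e(F_{k-1})<e\leq e(F_k)$, and put $N=\lceil e/10\rceil$. Then $N\leq k!/24$ and $N>(k-1)!/12\geq\max\{10,3^{k-4}\}$. In particular $9N\leq10N-9\leq e\leq10N$, so Claim \ref{claim:sizes} applies. This proves Item 1.

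\subsection{Proof of Item 2}\label{subsec:embedding}

The case $k=3$ is Claim \ref{claim:triangles}, and the general case follows by induction from the next claim. Its proof follows \cite{CGLS} for $k\geq4$ and \cite{Sol} for $k=3$, using the sunflower lemma as in \cite{JMMS}.

\begin{claim}\label{claim:step}
For all $k\geq3$, $t\geq2$ and $\varepsilon>0$ there is $\eta>0$ such that the following holds for large $n$. If a linear $n$-vertex $3$-graph $H$ admits at least $\varepsilon n^k$ embeddings of $F_k$ and contains no $t$-sunflower of $F_k$, then it admits at least $\eta n^{k+1}$ embeddings of $F_{k+1}$.
\end{claim}

\begin{proof}
For $k\geq4$, let $A_k=\{a_1,\dots,a_{k+1}\}$ be the frame used to build $F_{k+1}$. For $k=3$, put $(a_1,a_2,a_3,a_4)=(\alpha,c_1,r_2,\gamma)$ and $A_3=\{a_1,\dots,a_4\}$. Call $U\subseteq V(F_k)$ \emph{large} if every superset of $U$ in $V(F_k)$ has difference at least $k$. For $i\neq j$, let $B_{ij}=A_k\setminus\{a_i,a_j\}$, unless $k=3$ and this pair lies in an edge of $F_3$, in which case let $B_{ij}$ be that edge. Then:
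\begin{enumerate}
\item[(a)] every $k$-subset of $A_k$ is large;
\item[(b)] every set that properly contains $A_k\setminus\{a_i,a_j\}$, other than $B_{ij}$, is large.
\end{enumerate}
For $k\geq4$, both statements follow from \eqref{eq:frame}. For $k=3$, they hold because $A_3$ contains no edge, and the only vertex sets in $F_3$ with difference at most $2$ are the edges and the sets of size at most $2$.

There are embeddings $\psi_1,\dots,\psi_{k+1}$ of $F_k$ into $F_{k+1}$ that cover all vertices and edges of $F_{k+1}$ and satisfy, for $i\neq j$,
\begin{equation}\label{eq:pattern}
\psi_i(u)=\psi_j(w)\quad\Longleftrightarrow\quad u=w\in B_{ij}.
\end{equation}
For $k\geq4$ these are the copies $F^i$. For $k=3$ they are given by the following table.
$$
\begin{array}{c|cccccc}
 &r_1&r_2&c_1&c_2&\alpha&\gamma\\ \hline
\psi_1&r_5&r_2&c_1&c_5&\delta&\beta\\
\psi_2&r_4&r_2&c_4&c_2&\alpha&\beta\\
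\psi_3&r_1&r_3&c_1&c_3&\alpha&\beta\\
\psi_4&r_1&r_2&c_1&c_2&\alpha&\gamma
\end{array}
$$

Put $v=v(F_k)$, and let $\cF$ be a partite family of at least $v^{-v}\varepsilon n^k$ embeddings of $F_k$ into $H$. Distinct members of $\cF$ have distinct images. We claim that for any $\varphi\in\cF$ and any large set $U$, at most $C:=v!(t-1)^v$ members of $\cF$ agree with $\varphi$ on $U$. Otherwise, the sunflower lemma \cite{ER}, applied to their images, gives $t$ of them whose images have the same pairwise intersection. As $\cF$ is partite, these $t$ embeddings agree on a set $U'$ with $U\subseteq U'\subsetneq V(F_k)$ and are otherwise disjoint. Since $U$ is large, $\Delta(U')\geq k$. So they form a $t$-sunflower, a contradiction. We can therefore choose greedily a subfamily $\cF^*$, of size at least $|\cF|/(2^vC)=\Omega(n^k)$, in which no two distinct members agree on a large set.

Let $J$ be the $k$-graph on $V(H)$ whose edges are the $k$-subsets of the sets $\varphi(A_k)$ with $\varphi\in\cF^*$. By (a), the cliques $\varphi(A_k)$ are pairwise edge-disjoint, so there are at most $n^k$ of them. By Theorem \ref{thm:removal}, $J$ has $\Omega(n^{k+1})$ $(k+1)$-cliques, and hence $\Omega(n^{k+1})$ that are not of the form $\varphi(A_k)$. Let $Z$ be one of these.

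Since $\cF^*$ is partite, each vertex of $Z$ represents a unique element of $A_k$. Any two vertices of $Z$ lie in a common edge of $J$, so they represent different elements. We may thus write $Z=\{z_1,\dots,z_{k+1}\}$, where $z_j$ represents $a_j$. For each $i$, the edge $Z\setminus\{z_i\}$ comes from some $\varphi_i\in\cF^*$ with $\varphi_i(a_j)=z_j$ for all $j\neq i$. The $\varphi_i$ are distinct, since $\varphi_i=\varphi_j$ with $i\neq j$ would give $Z=\varphi_i(A_k)$.

For $i\neq j$, the embeddings $\varphi_i$ and $\varphi_j$ agree on $A_k\setminus\{a_i,a_j\}$. They also agree on $B_{ij}$, by the linearity of $H$ in the case where $B_{ij}$ is an edge. They do not agree on a large set, so by (b) they agree exactly on $B_{ij}$. As $\cF^*$ is partite, $\varphi_1,\dots,\varphi_{k+1}$ satisfy \eqref{eq:pattern} in place of $\psi_1,\dots,\psi_{k+1}$. Hence $\psi_i(u)\mapsto\varphi_i(u)$ is a well-defined embedding of $F_{k+1}$ into $H$. This embedding determines $Z$, so we obtain $\Omega(n^{k+1})$ distinct embeddings, with an implied constant depending only on $k$, $t$ and $\varepsilon$.
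\end{proof}

This completes the proof of Lemma \ref{lem:family}.

\section{An Application to a Problem of Erd\H{o}s and Gy\'arf\'as}\label{sec:ramsey}

Let $g(n,p,q)$ be the least number of colors with which the edges of $K_n$ can be colored so that each $K_p$ sees at least $q$ colors. Erd\H{o}s and Gy\'arf\'as \cite{EG} showed that $g(n,p,q)$ becomes quadratic in $n$ at $q_{\mathrm{quad}}(p)=\binom p2-\lfloor p/2\rfloor+2$, and asked when $g(n,p,q)=\binom n2-o(n^2)$. S\'ark\"ozy and Selkow \cite{SS2} proved that this holds once $q-q_{\mathrm{quad}}(p)>\lceil\frac12\log_2p\rceil$. In \cite{CGLS} the condition was weakened to $q-q_{\mathrm{quad}}(p)\geq C\log p/\log\log p$, for an absolute constant $C$. We obtain the following explicit form, in which $C=\frac12+o(1)$.

\begin{theorem}
Let $j\geq1$ and $4\leq p\leq5(2j+2)!/6$. If $q_{\mathrm{quad}}(p)+j\leq q\leq\binom p2$, then $g(n,p,q)=\binom n2-o(n^2)$.
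\end{theorem}

\begin{proof}
Put $e=\binom p2-q+1$. By \cite[Proposition 5.1]{CGLS}, if $p\geq4$ and $q_{\mathrm{quad}}(p)\leq q\leq\binom p2$, then $f_4(n,p,e)=o(n^2)$ implies $g(n,p,q)=\binom n2-o(n^2)$. Let $d=2j+2\geq4$. Since $e\leq\lfloor p/2\rfloor-j-1$, we have $2e+d\leq p$ and $e\leq5d!/12$. If $e\geq3$, then Corollary \ref{cor:general} with $r=4$ and $k=2$ gives $f_4(n,p,e)\leq f_4(n,2e+d,e)=o(n^2)$. If $e\leq2$, then any $e$ edges of a $4$-graph span at most $4e\leq2e+d\leq p$ vertices, so $f_4(n,p,e)\leq1$.
\end{proof}

\end{document}
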